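\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Oscillation of the maximum of periodic BBM]{Persistent oscillation of the maximum of Branching Brownian motion in a periodic environment}
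\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lubetzky, Thornett and Zeitouni showed that the centered maximum of Branching Brownian motion with a periodic branching rate $g$ converges in law along subsequences. Their limits involve an implicit periodic function $\nu$, and they left open whether $\nu$ is constant, that is, whether the subsequences are needed. We give a formula for $\nu$ and show that they are. If $g$ is not real-analytic, then $\nu$ is not constant, and the maximum does not converge in law under any centering. For an arbitrary non-constant $g$, the same holds for all but finitely many multiples of $g$. These results hold for every bounded offspring law, and in that generality the exceptions cannot be removed: we construct an offspring law and a non-constant rate for which the centered maximum does converge.
\end{abstract}

\maketitle

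\section{Introduction}

Let $M_t$ be the position of the rightmost particle at time $t$ in a Branching Brownian motion (BBM) on the line. For a constant branching rate, McKean~\cite{McK} related the law of $M_t$ to the F-KPP equation. Bramson~\cite{Br} proved that $M_t$ converges in law after centering, and Lalley and Sellke~\cite{LS} recognized the limit as a Gumbel law with a random shift. This paper asks whether convergence in law survives when the rate is a periodic function of the position.

Fix a positive $1$-periodic function $g$, and an offspring law $(\pi_n)$ with finite support in $\{2,3,\dots\}$ and mean $\varrho$. Particles move as independent Brownian motions. A particle at $x$ branches at rate $g(x)/(\varrho-1)$, and is then replaced by $n$ particles with probability $\pi_n$. The main example is binary branching at rate $g$. Write $\P^x$ for the law of the process started at $x$, and $\P=\P^0$. The function $u_a(t,x)=\P^x(M_t>a)$ solves
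\begin{equation}\label{kpp}
\partial_tu=\tfrac12\partial_x^2u+g(x)f(u)
\end{equation}
with initial datum $H_a=\one_{(a,\infty)}$, where
\[
f=\sum_n\frac{(n-1)\pi_n}{\varrho-1}\,f_n,\qquad f_n(u)=\frac{1-u-(1-u)^n}{n-1}.
\]
Every finite convex combination of the $f_n$ arises in this way, and $f_2(u)=u(1-u)$. We set $h(u)=u-f(u)$.

Let $\gamma(\mu)$ be the principal eigenvalue, and $\psi(\cdot,\mu)$ the positive periodic eigenfunction of mean one, of
\[
\tfrac12\psi''+\mu\psi'+(\tfrac12\mu^2+g)\psi=\gamma(\mu)\psi .
\]
The function $\gamma(\mu)/\mu$ has a unique minimizer $\lambda>0$. Denote its minimum by $v$, so that $\gamma(\lambda)=\lambda v$ and $\gamma'(\lambda)=v$, and put $m_t=vt-\frac3{2\lambda}\log t$. The work of Hamel, Nolen, Roquejoffre and Ryzhik~\cite{HNRR} shows that $M_t-m_t$ is tight. Lubetzky, Thornett and Zeitouni \cite[Theorems 1 and 5.1]{LTZ} proved that, for $g\in C^1$, there are a positive random variable $\Theta$ and a positive continuous $1$-periodic function $\nu$ such that
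\begin{equation}\label{ltz}
\P(M_t\le m_t+y)-\E\exp\big(-\Theta\,\nu(m_t+y)e^{-\lambda y}\big)\xrightarrow[t\to\infty]{}0\qquad(y\in\R).
\end{equation}
Thus $M_t-m_t$ converges along times at which $m_t$ has a fixed fractional part. The function $\nu$ is obtained implicitly in \cite{LTZ}, and the authors leave open the possibility that it is constant, in which case no subsequence would be needed.

Later work has treated the associated martingales and pulsating waves~\cite{RSY1,RSY2}, and the location and shape of the front in higher dimensions~\cite{Sh,AAL}. As far as we know, the question about $\nu$ has not been decided for any non-constant $g$. To state our answer, define
\[
\Psi_\mu(t,x)=\psi(x,-\mu)e^{-\mu x-\gamma(\mu)t},\qquad \dot\Psi=\partial_\mu\Psi_\mu\big|_{\mu=\lambda}.
\]

\begin{maintheorem}\label{thm:main}
Let $g\in C^1(\R)$ be positive and $1$-periodic, and let the offspring law be as above. Up to a constant factor, which can be absorbed in $\Theta$, the function $\nu$ in \eqref{ltz} is
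\begin{equation}\label{formula}
\nu(a)=e^{\lambda a}\Big(\int_a^\infty\dot\Psi(0,x)\,dx-\int_0^\infty\!\!\int_\R g\,h(u_a)\,\dot\Psi\,dx\,dt\Big),
\end{equation}
and it is of class $C^3$. Moreover:
\begin{enumerate}
\item[(i)] If $g$ is not real-analytic, then $\nu$ is not constant.
\item[(ii)] If $g$ is not constant, then there are only finitely many $\beta>0$ for which the function $\nu$ associated with $\beta g$ is constant.
\end{enumerate}
\end{maintheorem}

By Brownian scaling, replacing $g$ by $\beta g$ is equivalent to replacing it by $g(\cdot/L)$ with $L=\sqrt\beta$. So (ii) says that a given profile has only finitely many exceptional periods.

\begin{maincoro}\label{cor:main}
Let $g$ be as in Theorem~\ref{thm:main} and non-constant. For all but finitely many $\beta>0$, and for all $\beta>0$ if $g$ is not real-analytic, the following holds in the environment $\beta g$. There is no deterministic $c_t$ such that $M_t-c_t$ converges in law, and $M_t-m_t$ has a continuum of subsequential limits, no two of which are translates of each other.
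\end{maincoro}

It is natural to conjecture that there are no exceptions, so that $\nu$ is constant only when $g$ is. This is false.

\begin{maintheorem}\label{thm:example}
There are an offspring law with finite support, not depending on the position, and a non-constant, positive, real-analytic $1$-periodic function $g$ for which $\nu$ is constant. For this process, $M_t-m_t$ converges in law as $t\to\infty$ to a randomly shifted Gumbel variable.
\end{maintheorem}

The offspring law in Theorem~\ref{thm:example} is far from binary. We do not know whether the finite set in Theorem~\ref{thm:main}(ii) is always empty for binary branching.

We view $\nu(a)e^{-\lambda a}$ as the value at $H_a$ of a functional of the initial datum, which encodes the Bramson shift; see \cite{MRR} for this functional in a homogeneous medium. Formula \eqref{formula} comes from a periodic version of an exact relation of Berestycki, Brunet and Derrida~\cite{BBD}. The proofs rest on two further facts. First, the functional is analytic in $g$, which we prove by solving \eqref{kpp} along a complex path in time. Second, $\tau(a)=\lambda a-\log\nu(a)$ satisfies
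\[
\tau'''=-\tau'\,\cH g+(\text{a term that is H\"older continuous with bounds depending only on the size of }g),
\]
where $\cH$ is an invertible Fourier multiplier on functions of mean zero. For binary branching, $\cH$ is twice the Hilbert transform. Constancy of $\nu$ is therefore an elliptic equation for $g$.

Section~\ref{sec:prelim} collects kernel and barrier estimates. Section~\ref{sec:nu} proves the formula and the two facts above, with one kernel expansion deferred to Appendix~\ref{app}. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $g$ is only assumed to be positive, continuous and $1$-periodic. Definitions and results carry over to other periods by scaling. We write $\Phi$ and $\varphi$ for the standard Gaussian distribution function and density, $P_t$ for the heat semigroup, and $x_\pm=\max(\pm x,0)$. We fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Positive constants $c,C$ may change from line to line.

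On $[0,1]$ the polynomial $h$ is increasing and convex, with $h(0)=h'(0)=0<h''(0)$. Since $\binom{n-1}{j-1}u^{j-1}(1-u)^{n-j}\le1$, every offspring law satisfies
\begin{equation}\label{fbounds}
0\le f(u)\le u\wedge(1-u),\qquad |f^{(j)}(u)|\le2(j-1)!\,u^{1-j}\quad(j\ge1).
\end{equation}
Also, $\min g\le\gamma(\mu)-\mu^2/2\le\max g$ gives
\begin{equation}\label{lambdabounds}
\sqrt{2\min g}\le v\le\sqrt{2\max g},\qquad (\min g)/v\le\lambda\le2v.
\end{equation}

Let $S_tw$ be the solution of \eqref{kpp} with initial datum $w$, and put $U(a)=S_1H_a$. If $\mathcal N_t$ is the collection of particle positions at time $t$, McKean's formula reads
\begin{equation}\label{mckean}
S_tw(x)=1-\E^x\prod_{X\in\mathcal N_t}\big(1-w(X)\big).
\end{equation}
Call $w:\R\to[0,1]$ \emph{admissible} if it is measurable and decays at $-\infty$ faster than every exponential. For such data, $P_tw\le S_tw\le e^{t\max g}P_tw$. Since $f(u)/u$ is decreasing, the comparison principle also gives, for $K\ge1$,
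\begin{equation}\label{subadd}
w\le Kw_1+w_2\quad\Longrightarrow\quad S_tw\le KS_tw_1+S_tw_2 .
\end{equation}

\subsection{Tilting and kernel estimates}
Let $\cL=\frac12\partial_x^2+g$, let $\Gamma_t(x,x')$ be the kernel of $e^{t\cL}$, and put $\phi_\mu(x)=e^{\mu x}\psi(x,\mu)$. The kernel is symmetric and $\gamma$ is even. As in \cite{LTZ}, let $\bP_\mu^x$ be the law of the diffusion $Y$ with generator $\mathcal A=\frac12\partial_x^2+(\log\phi_\mu)'\partial_x$. Its transition density is
\[
q^\mu_t(x,x')=e^{-\gamma(\mu)t}\,\Gamma_t(x,x')\,\phi_\mu(x')/\phi_\mu(x).
\]
Time reversal takes the bridges of $\bP_\mu$ to those of $\bP_{-\mu}$, and $q_t^\mu(x,x')\asymp q_t^{-\mu}(x',x)$.

The function $\Lambda=\partial_\mu\log\phi_\mu$ equals $x$ plus a periodic function. Differentiating $\frac12(\log\phi_\mu)''+\frac12((\log\phi_\mu)')^2+g=\gamma(\mu)$ in $\mu$ gives
\[
\mathcal A\Lambda=\gamma'(\mu),\qquad \mathcal A(\partial_\mu\Lambda)+(\Lambda')^2=\gamma''(\mu).
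\]
Integrating the second identity against the invariant law of $Y$ modulo $1$ shows that $\gamma''>0$. For $\mu=\pm\lambda$, the first identity shows that $\Lambda''=\pm2v$ at every zero of the periodic function $\Lambda'$, so $\Lambda'$ has no zeros. Writing the martingale $\Lambda(Y_r)\mp vr$ as a time-changed Brownian motion $B$, we get under $\bP_{\pm\lambda}$
\begin{equation}\label{dds}
Y_r-Y_0\mp vr=B_{\sigma(r)}+O(1),\qquad r/C\le\sigma(r)\le Cr .
\end{equation}

Let $\Pi_\mu(x,x')=\psi(x,\mu)\psi(x',-\mu)/\int_0^1\psi(\cdot,\mu)\psi(\cdot,-\mu)$ and $\xi=x'-x-\gamma'(\mu)t$. Uniformly in $x,x'$, and locally uniformly in $\mu$,
\begin{equation}\label{llt}
q_t^\mu(x,x')\le \frac C{\sqrt t}\quad(t>0),\qquad
q_t^\mu(x,x')=\frac{\Pi_\mu(x',x')}{\sqrt{2\pi\gamma''(\mu)t}}\Big(e^{-\xi^2/(2\gamma''(\mu)t)}+o(1)\Big)\quad(t\to\infty).
\end{equation}
This is known (see \cite{HKN}), and also follows from \eqref{bloch} below.

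\subsection{Barrier estimates}
We parametrize time by $s\ge1$, and define the \emph{height} $z$ of a space-time point, by
\begin{equation}\label{frame}
t=t(s)=\frac1v\Big(s-1+\frac3{2\lambda}\log s\Big),\qquad z=-x-s .
\end{equation}
Then $s=m_t+O(1)$ for $t\ge1$, and $e^{\lambda(x+vt)}=e^{-\lambda}s^{3/2}e^{-\lambda z}$.

We use two classical estimates for Brownian motion (see \cite{Uc,Br}). For every $K>0$,
\begin{align}
\bP\big(B_r\ge-y-Kr^{1/4}\ \ \forall r\le t\big)&\le C(1+y)t^{-1/2}&&(y\ge0,\ t>0),\label{bm1}\\
\bP\big(B_r\ge Kr^{1/4}-1\ \ \forall r\le t,\ B_t\in[\sqrt t,2\sqrt t]\big)&\ge ct^{-1/2}&&(t\text{ large}).\label{bm2}
\end{align}
For $g\in C^1$, the front location in the next lemma is known from \cite{HNRR,LTZ}. We need it for continuous $g$, together with the linear estimate (c).

\begin{lemma}\label{lem:barrier}
Let $w$ be admissible and $u(t,\cdot)=S_tw$.
\begin{enumerate}
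\item[(a)] $u\le C(1+z_+)e^{-\lambda z_+}$.
\item[(b)] If $w=U(a)$, then $u\ge c$ on $\{z\le2\}$.
\item[(c)] If $w=U(a)$ and $|Q|\le e^{-3\lambda z_+/2}$, then the solution of $(\partial_t-\cL+gh'(u))W=Q$ with $W(0,\cdot)=0$ satisfies $|W|\le C(1+z_+)e^{-\lambda z_+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run $Y$ under $\bP_\lambda^x$, and assign to $Y_r$ the height of $(t-r,Y_r)$. We have $|s_1-s_2-v(t(s_1)-t(s_2))|\le C\log(1+|s_1-s_2|)$. By \eqref{dds}, the increment of the height over $[0,r]$ is therefore a Brownian motion at time $\sigma(r)$, up to an error $O(1+r^{1/4})$. The same holds for the reversed path under $\bP_{-\lambda}$.

Let $\Gamma^D$ be the kernel of $\partial_t-\cL$ in $\{z>0\}$ with zero boundary values, between points with coordinates $(s',z')$ and $(s,z)$, where $s-s'\ge1$. Cut the path into thirds, as in \cite{AS}. Apply \eqref{bm1} to the first third and to the reversed last third, and the upper bound in \eqref{llt} to the middle one. This gives
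\[
\Gamma^D\le C(s/s')^{3/2}e^{-\lambda(z-z')}(1+z)(1+z')(s-s')^{-3/2}.
\]
Let $\overline W$ solve $(\partial_t-\cL)\overline W=e^{-3\lambda z/2}$ in $\{z>0\}$, with zero boundary values and initial datum $e^{-3\lambda z/2}$. Use the last bound for $s-s'\ge1$ and the free kernel otherwise. Since $\int_1^{s-1}(s/s')^{3/2}(s-s')^{-3/2}ds'\le C$, we get
\[
0\le\overline W\le C(1+z)e^{-\lambda z}.
\]
For large $K$, the function $1-\chi(z)+K\overline W$ is a supersolution of the linear equation in $\{z>0\}$, and it dominates $u$ on the parabolic boundary. This proves (a).

For (b), note that $u$ is positive and continuous, and $u(t,x+1)\ge u(t,x)$. So we may assume that $z\in[1,2]$ and $t$ is large. By the Feynman--Kac formula,
\[
u(t,x)=\phi_\lambda(x)e^{\lambda vt}\,\mathbf E^x_\lambda\Big[\frac{w(Y_t)}{\phi_\lambda(Y_t)}\exp\Big(-\int_0^t\frac{gh(u)}u(t-r,Y_r)\,dr\Big)\Big].
\]
The prefactor is at least $ct^{3/2}$. Consider the event that $Y_t\in[0,1]$ and the height stays above $(r\wedge(t-r))^{1/4}-R$, where $R$ is a large constant. By (a), the integral in the exponent is bounded on this event. It remains to show that the event has probability at least $ct^{-3/2}$.

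Fix a large $A$. By \eqref{bm2} and the Markov property, with probability at least $c_At^{-1/2}$ a Brownian motion stays above $Kr^{1/4}-1$ on $[0,Ct]$, and lies in $[A\sqrt t,(A+1)\sqrt t]$ throughout $[t/C,Ct]$. Hence the first third and the reversed last third each respect the barrier, and end at a height within $2\sqrt t$ of $A\sqrt t$, with at least this probability. By \eqref{llt}, the density of the middle third between two such points is at least $ct^{-1/2}$, with $c$ independent of $A$. Paths that descend to height $A\sqrt t/2$ contribute at most $CA^{-2}t^{-1/2}$ to this density: apply Doob's inequality on the half where the descent occurs, reversing time if necessary, and \eqref{llt} on the other half. Taking $A$ large proves (b).

For (c), write $\mathcal T=\partial_t-\cL+gh'(u)$. Then $\mathcal Tu=g(uh'(u)-h(u))$ is nonnegative, and by (b) it is bounded below on $\{z\le2\}$. By the interior gradient estimate for $\overline W$,
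\[
\mathcal T(\chi(z)\overline W)\ge e^{-3\lambda z/2}\one_{\{z\ge2\}}-C\one_{\{1\le z\le2\}}.
\]
So $|W|\le\chi(z)\overline W+Ku$ for large $K$, by the maximum principle.
\end{proof}

\section{Estimates on the function $\nu$}\label{sec:nu}

\subsection{An exact formula}
For admissible $w$ and $u(t,\cdot)=S_tw$, define
\begin{equation}\label{Cdef}
\cC[w]=\int w\,\dot\Psi(0,\cdot)\,dx-\int_0^\infty\!\!\int g\,h(u)\,\dot\Psi\,dx\,dt .
\end{equation}
In the coordinates \eqref{frame},
\begin{equation}\label{Psibounds}
\Psi_\lambda=e^{\lambda}\psi(x,-\lambda)\,s^{-3/2}e^{\lambda z},\qquad \dot\Psi=\Big(z-\frac3{2\lambda}\log s+O(1)\Big)\Psi_\lambda .
\end{equation}
The bound $|u|\le Ce^{-3\lambda z_+/4}$, which follows from Lemma~\ref{lem:barrier}(a), makes \eqref{Cdef} absolutely convergent. It also gives $\int|u|\dot\Psi_-\,dx\to0$ as $t\to\infty$. Since $(\partial_t+\cL)\Psi_\mu=0$,
\begin{equation}\label{moment}
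\frac d{dt}\int u\Psi_\mu\,dx=-\int g\,h(u)\Psi_\mu\,dx\qquad(\mu>0),
\end{equation}
and likewise for $\dot\Psi$. Therefore
\begin{equation}\label{Clim}
\cC[w]=\lim_{t\to\infty}\int S_tw\;\dot\Psi_+(t,\cdot)\,dx .
\end{equation}

\begin{lemma}\label{lem:C}
The functional $\cC$ has the following properties.
\begin{enumerate}
\item[(a)] If $w\le Kw_1+w_2$ with $K\ge1$, then $\cC[w]\le K\cC[w_1]+\cC[w_2]$.
\item[(b)] $\cC[S_\sigma w]=e^{\lambda v\sigma}\cC[w]$. Replacing $(g,w)$ by $(g(\cdot+b),w(\cdot+b))$ multiplies $\cC$ by $e^{\lambda b}$.
\item[(c)] The function $\tau(a):=-\log\cC[H_a]$ is finite and nondecreasing, and $\tau(a)-\lambda a$ is periodic. In particular, $|\tau(b)-\tau(a)-\lambda(b-a)|\le\lambda L$ if $g$ has period $L$.
\item[(d)] If $g\in C^1$, then $\nu(a)$ is a constant multiple of $e^{\lambda a-\tau(a)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{subadd} and \eqref{Clim}.

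For $0<\mu<\lambda$, Lemma~\ref{lem:barrier}(a) and $\gamma(\mu)\ge\mu v$ give $\int u\Psi_\mu\,dx\le C_\mu s^{-3\mu/(2\lambda)}$. So \eqref{moment} yields the analogue of the relation in \cite{BBD}:
\[
\int w\Psi_\mu(0,\cdot)\,dx=\int_0^\infty\!\!\int g\,h(u)\Psi_\mu\,dx\,dt .
\]
By dominated convergence this also holds at $\mu=\lambda$. Let $\mu=\lambda-\eps$ and $\omega=\gamma(\mu)-\mu v\sim\gamma''(\lambda)\eps^2/2$, and write
\[
\Psi_\mu-\Psi_\lambda=e^{-\omega t}(e^{\omega t}\Psi_\mu-\Psi_\lambda)-(1-e^{-\omega t})\Psi_\lambda .
\]
The quotient $(e^{\omega t}\Psi_\mu-\Psi_\lambda)/\eps$ tends to $-\dot\Psi$, and it is bounded by $C(1+|x+vt|)e^{\eps|x+vt|}\Psi_\lambda$. Subtract the relations at $\mu$ and $\lambda$, and divide by $\eps$. Dominated convergence gives
\begin{equation}\label{abel}
\cC[w]=\lim_{\eps\downarrow0}\frac1\eps\int_0^\infty(1-e^{-\omega t})\int g\,h(u)\Psi_\lambda\,dx\,dt .
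\end{equation}
Note that $\int_0^\infty(1-e^{-\omega t})t^{-3/2}dt\asymp\eps$, while $\omega=O(\eps^2)$. Thus bounded time intervals do not contribute to \eqref{abel}, a bounded shift of $t$ in $e^{-\omega t}$ has no effect, and the region $|z|>R$ contributes $O(e^{-cR})$. This gives (b). Lemma~\ref{lem:barrier}(b) and \eqref{abel} show that $\cC[U(a)]>0$, and (c) then follows from (a) and (b).

For (d), let $\Upsilon(r)=1-\E e^{-r\Theta}$, which is strictly increasing. By monotonicity, \eqref{ltz} holds locally uniformly in $y$. Hence, for integers $x$ of bounded height,
\[
u_a(t,x)=\P(M_t>a-x)=\Upsilon\big(\nu(a)e^{-\lambda a}e^{\lambda(x+m_t)}\big)+o(1).
\]
Let $\sigma\neq0$ satisfy $\nu(a)e^{-\lambda a}<e^{\lambda v\sigma}\nu(b)e^{-\lambda b}$. For every $R$ and all large $t$, the difference $u_a(t,\cdot)-u_b(t+\sigma,\cdot)$ is then negative at all integers with $|z|\le R+1$.

This difference solves a linear parabolic equation. At the first time at which it is defined, one term is a step function and the other takes values in $(0,1)$, so it changes sign once. By the Sturm property~\cite{An88}, it changes sign at most once at later times. It is therefore nonpositive on $\{|z|\le R\}$ for large $t$, and \eqref{abel} gives $\cC[H_a]\le e^{\lambda v\sigma}\cC[H_b]$. Optimizing over $\sigma$ and exchanging $a$ and $b$ proves (d).
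\end{proof}

\subsection{Analytic dependence on the environment}
Fix $L_0\ge1$, at least as large as the period, and let $\varpi(x)=\exp(-x_-^2/2+2L_0x_-)$. Let $\cX$ be the Banach space of measurable complex functions $\eta$ with $\|\eta\|_\cX=\sup|\eta|/\varpi<\infty$ and $\eta/\varpi\to0$ at $-\infty$. It contains $U(a)$ for $|a|\le L_0$. We repeatedly use the fact that a locally bounded map into a weighted sup-norm or H\"older space is holomorphic if its point evaluations are.

\begin{proposition}\label{prop:analytic}
Fix a positive continuous $g_0$, an offspring law, and $w_0=U(a)$ with $|a|\le L_0$. Near this point, $\cC$ extends to a holomorphic function of $g\in C(\R/\mathbb Z;\mathbb C)$, of $w\in\cX$, and of the coefficients of $u^2,\dots,u^d$ in $h$, for any fixed $d\ge\deg h$. With $g$ and $h$ held at their base values, \eqref{Clim} holds uniformly on a complex neighborhood of $w_0$.
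\end{proposition}

By analytic perturbation theory~\cite{Kato} and $\gamma''>0$, the quantities $\gamma,\psi,\lambda,v$ are holomorphic in $g$ near $g_0$. We keep the definitions \eqref{frame}. Thus $s,x,z$ are real and independent of $g$, while $t(s)$ is a path in a narrow sector around the positive axis. A subscript $0$ refers to $g_0$. Equation \eqref{kpp} becomes
\begin{equation}\label{complexkpp}
\cP_gu+t'(s)\,g\,h(u)=0,\qquad u|_{s=1}=w,\qquad\text{where }\cP_g=\partial_s-t'(s)\cL .
\end{equation}
Let $\cU$ and $\cY$ be the spaces of functions on $[1,\infty)\times\R$ with norms
\[
\|W\|_\cU=\sup e^{3\lambda_0z_+/4}|W|,\qquad\|Q\|_\cY=\sup e^{3\lambda_0z_+/2}|Q|.
\]
Then $u\mapsto h(u)$ is holomorphic from $\cU$ to $\cY$. The solution of $\cP_gW=Q$ that vanishes at $s=1$ is
\[
\cK_gQ(s)=\int_1^se^{(t(s)-t(r))\cL}Q(r)\,dr .
\]
It is usually unbounded. The next lemma, proved in Appendix~\ref{app}, identifies the unbounded terms.

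\begin{lemma}\label{lem:potential}
For $g$ near $g_0$ there are constants $A\ne0$, $c_0\ne0$, $c_3$ and bounded periodic functions $c_1,c_2$, all holomorphic in $g$, with the following property. For $Q\in\cY$ put $\widehat Q=s^{-3/2}\psi(x,-\lambda)e^{\lambda z}Q$ and
\[
\mathsf a_g[Q](s)=\int\widehat Q\,dx,\qquad \mathsf b_g[Q]=\int_1^\infty\!\!\int\big(c_2(x)-c_0z-2c_3\log s\big)\widehat Q\,dx\,ds .
\]
Then, uniformly in $g$, in $s\ge1$ and in $z\ge0$,
\begin{multline}\label{potential}
\frac{\cK_gQ(s,x)}{A\psi(x,\lambda)e^{-\lambda z}}=s^{3/2}\int_1^{(s-1)\vee1}\frac{\mathsf a_g[Q](r)}{\sqrt{s-r}}\,dr+\mathsf b_g[Q]\log s\\
+\big(c_3\log s+c_0z+c_1(x)\big)\log s\int_1^\infty\mathsf a_g[Q]\,dr+O\big((1+z)^3\|Q\|_\cY\big).
\end{multline}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Let $\cD=\{Q\in\cY:\cK_0Q\in\cU\}$, a Banach space under the norm $\|Q\|_\cY+\|\cK_0Q\|_\cU$. We first construct operators $E_g:\cD\to\cU$ with $E_{g_0}=\cK_0$ and $E_gQ|_{s=1}=0$, such that $E_g$ and $\cP_gE_g:\cD\to\cY$ are bounded and holomorphic in $g$.

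Let $Q\in\cD$, and evaluate \eqref{potential} at $g=g_0$ and $z=0$. The left side is bounded, and $\mathsf a_0[Q](r)=O(r^{-3/2})$. Dividing by $s$ and letting $s\to\infty$ gives $\int_1^\infty\mathsf a_0[Q]=0$. It follows that the sum of the first two terms on the right is $O(\|Q\|_\cD)$.

For general $g$, we modify $Q$ so that these terms do not change. Define $Q_g$ by
\[
\widehat{Q_g}=\widehat Q+\big(\mathsf a_0[Q]-\mathsf a_g[Q]\big)\chi'(z)+\alpha\, s^{-3/2}\big(\chi'(z-1)-\chi'(z)\big),
\]
with both hats taken at $g$. For every $\alpha\in\mathbb C$ we have $\mathsf a_g[Q_g]=\mathsf a_0[Q]$. Since $c_2$ is periodic, the last term contributes $-2c_0\alpha$ to $\mathsf b_g[Q_g]$. We choose $\alpha$ so that $\mathsf b_g[Q_g]=\mathsf b_0[Q]$. The map $Q\mapsto Q_g$ is bounded on $\cY$, holomorphic in $g$, and equal to the identity at $g_0$. By \eqref{potential},
\begin{equation}\label{ahead}
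|\cK_gQ_g|\le C(1+z)^3|e^{-\lambda z}|\,\|Q\|_\cD\qquad(z\ge0).
\end{equation}

Behind the front we use $\mathcal J_g=(\partial_s-\frac12t'(s)\partial_x^2+1)^{-1}$, with zero datum at $s=1$. It is given by a complex Gaussian kernel, and it maps bounded functions to bounded functions with bounded $x$-derivative. We have $\cK_0Q=\mathcal J_0\widetilde Q$, where $\widetilde Q=Q+(1+t_0'g_0)\cK_0Q$ is bounded. Set
\[
E_gQ=(1-\chi(z))\,\mathcal J_g\widetilde Q+\chi(z)\,\cK_gQ_g .
\]
This lies in $\cU$ by \eqref{ahead}. Moreover, $\cP_gE_gQ$ equals
\[
(1-\chi)\big(\widetilde Q-(1+t'g)\mathcal J_g\widetilde Q\big)+\chi Q_g
\]
plus commutator terms supported in $\{1\le z\le2\}$. The latter are bounded, by \eqref{ahead} and the interior gradient estimate. So $E_g$ has the required properties.

We now seek a solution of \eqref{complexkpp} of the form
\[
u=(1-\chi(s))\,e^{t(s)\cL}w+E_gQ,\qquad Q\in\cD .
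\]
The left side of \eqref{complexkpp} is then a holomorphic function of $(g,h,w,Q)$ with values in $\cY$. By Lemma~\ref{lem:barrier}(a), the real solution $u_0$ at the base point has this form. The derivative in $Q$ there is $(\cP_0+t_0'g_0h'(u_0))\cK_0:\cD\to\cY$. It is injective by uniqueness for the linear Cauchy problem. It is surjective by Lemma~\ref{lem:barrier}(c), since $h'(u_0)W\in\cY$ whenever $W\in\cU$.

The implicit function theorem gives a solution $u\in\cU$ that is holomorphic in $(g,h,w)$. Insert it in \eqref{Cdef}, integrating along the path $t(s)$. By \eqref{Psibounds} the integral converges uniformly, so it is holomorphic. Bounded solutions of \eqref{complexkpp} are unique. Hence the extension agrees with $\cC$ at real admissible data, and extensions from different base points agree on overlaps. Finally, the derivation of \eqref{Clim} used only a bound on $\|u\|_\cU$, which gives the last assertion.
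\end{proof}

\subsection{The third derivative}
Let $\A$ be the space of functions of a given period $L$ with $\|g\|_\A=\sum_k|\hat g(k)|<\infty$, where $k\in\frac{2\pi}L\mathbb Z$. For such periodic functions, the dyadic argument of Bernstein's theorem gives
\begin{equation}\label{bernstein}
\|\eta\|_*:=\sum_k(1+|k|)^{1/8}|\hat\eta(k)|\le C_L\|\eta\|_{C^{3/4}} .
\end{equation}
In particular, $C^1$ functions belong to $\A$, and bounded subsets of $C^{3/4}$ are relatively compact in $\A$.

Let $F=f\circ\Phi$. By \eqref{fbounds}, each $|F^{(j)}|$ is bounded by $\varphi$ times a polynomial, uniformly over offspring laws. For $g\in\A$ define
\[
b_\delta(a)=\int g(y)F\Big(\frac{y-a}{\sqrt\delta}\Big)dy,\qquad \cH g=\int_0^\infty b_\delta'''\,d\delta .
\]
Put $\check F(\xi)=\int F(\zeta)e^{i\xi\zeta}d\zeta$. The map $g\mapsto b_\delta'''$ is the Fourier multiplier $(ik)^3\sqrt\delta\,\check F(k\sqrt\delta)$, so the integral defining $\cH g$ converges absolutely in $\A$. Thus $\cH$ kills constants, and it multiplies positive frequencies by $\varsigma$ and negative ones by $\bar\varsigma$, where
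\begin{equation}\label{symbol}
\varsigma=-2i\int_0^\infty\xi^2\check F(\xi)\,d\xi,\qquad\operatorname{Im}\varsigma=2\pi F''(0)=f''(\tfrac12)<0 .
\end{equation}

\begin{lemma}\label{lem:short}
Let $g\in\A$ be nonnegative, with period at most $L_0$, and put $U_0(a)=\Phi(\cdot-a)$. Then $U:[-L_0,L_0]\to\cX$ is of class $C^3$, and
\[
\|U-U_0\|_{C^{2,3/4}}+\|U'''-U_0'''+(\cH g)\,U'\|_{C^{3/4}}\le C\|g\|_\infty .
\]
Here $C$ depends only on $L_0$ and an upper bound for $\|g\|_\infty$. For a fixed offspring law, the estimate also holds, with a uniform constant, for complex $g$ near a given nonnegative one.
\end{lemma}

\begin{proof}
We switch on the reaction at a time $\delta\in(0,1]$. Write $\zeta=(x-a)/\sqrt t$, and let $u^\delta$ solve \eqref{kpp} on $[\delta,1]$ with $u^\delta=\Phi(\zeta)$ at $t=\delta$. Then
\begin{equation}\label{fj}
|f^{(j)}(u^\delta)|\le C\,\Phi(\zeta)^{1-j}\qquad(1\le j\le5).
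\end{equation}
For $g\ge0$ this follows from \eqref{fbounds} and $u^\delta\ge\Phi(\zeta)$. In the complex case it holds because $u^\delta$ stays bounded, by Gronwall's lemma.

Let $G(t,t')$ be the propagator of the equation linearized at $u^\delta$. It is dominated by $CP_{t-t'}$. Put $V^\delta(t)=G(t,\delta)[gF((\cdot-a)/\sqrt\delta)]$. Then $\partial_\delta u^\delta(1)=-V^\delta(1)$, and so
\begin{equation}\label{switch}
U(a)=u^\delta(1)+\int_0^\delta V^{\delta'}(1)\,d\delta',\qquad u^1(1)=U_0(a).
\end{equation}

Let $\mathcal E(t)=t^{-1/2}(1+|\zeta|)^N\varphi(\zeta)$, where $N$ may increase from line to line. The Gaussian bridge formula gives $P_{t-t'}\mathcal E(t')\le C\mathcal E(t)$. We claim that
\begin{gather}
|\partial_a^ju^\delta|\le C\delta^{\frac{1-j}2}\mathcal E\quad(1\le j\le4),\qquad|\partial_a^jV^\delta|\le C\|g\|_\infty\delta^{\frac{1-j}2}\mathcal E\quad(0\le j\le4),\label{derivs}\\
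\partial_a^jV^\delta(1)=G(1,\delta)\big[\partial_a^jV^\delta(\delta)\big]+O\big(\|g\|_\infty\delta^{1-j/2}\mathcal E(1)\big).\label{linearpart}
\end{gather}
The bounds \eqref{derivs} hold at $t=\delta$. Differentiating the equations $j$ times in $a$ gives the linearized equation with additional source terms. Each is $gf^{(i)}(u^\delta)$ times a product of $i\ge2$ derivatives of lower order, whose orders add up to $j$. By induction on $j$, \eqref{fj} and $\delta\le t$, each source term is at most
\[
C\,\Phi(\zeta)^{1-i}\delta^{(i-j)/2}\mathcal E^i\le C\delta^{1-j/2}\,t^{-1/2}\mathcal E,
\]
with an extra factor $\|g\|_\infty$ in the case of $V^\delta$. Duhamel's formula gives \eqref{derivs} and \eqref{linearpart}.

By \eqref{derivs} and interpolation, $a\mapsto V^\delta(1)$ has $C^{2,3/4}$ norm at most $C\|g\|_\infty\delta^{-7/8}$. This is integrable in $\delta$, which proves the bound on $U-U_0$.

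Next we show that
\begin{equation}\label{point}
|\eta|\le\mathcal E(\delta)\quad\Longrightarrow\quad G(1,\delta)\eta=-U'(a)\int\eta+O\big(\sqrt\delta\,\mathcal E(1)\big).
\end{equation}
For the Gaussian density $\eta=-\partial_au^\delta(\delta)$, this follows from \eqref{switch} and \eqref{derivs}. So we may assume that $\int\eta=0$. Then $\eta$ is the derivative of a function bounded by $C\sqrt\delta\,\mathcal E(\delta)$. Moving this derivative onto the heat kernel when $t\ge2\delta$ gives $|P_{t-\delta}\eta|\le C\sqrt{\delta/t}\,\mathcal E(t)$, a bound which is trivial for $t\le2\delta$. Now \eqref{point} follows from
\[
G(1,\delta)\eta=P_{1-\delta}\eta+\int_\delta^1G(1,t)\big[gf'(u^\delta)P_{t-\delta}\eta\big]dt .
\]

Since $\int\partial_a^jV^\delta(\delta)\,dx=b_\delta^{(j)}(a)$, \eqref{linearpart} and \eqref{point} give
\[
\big\|\partial_a^jV^\delta(1)+b_\delta^{(j)}U'\big\|_\cX\le C\|g\|_\infty\delta^{1-j/2}\qquad(j=3,4).
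\]
Also $\|b_\delta'''U''\|_\cX\le C\|g\|_\infty\delta^{-1}$. Hence $\partial_a^3V^\delta(1)+b_\delta'''U'$ has $C^{3/4}$ norm at most $C\|g\|_\infty\delta^{-7/8}$. Integrating over $(0,1]$ proves the lemma with $\int_0^1b_\delta'''\,d\delta$ in place of $\cH g$. The difference $\int_1^\infty b_\delta'''\,d\delta$ is periodic, has mean zero, and has derivative $O(\|g\|_\infty)$, so it can be absorbed.
\end{proof}

\begin{proposition}\label{prop:third}
Let $g\in\A$ have period at most $L_0$, and suppose that $1/L_0\le g\le L_0$. Then $\tau\in C^3$, and
\begin{equation}\label{third}
\|\tau'\|_{C^{1,3/4}}+\|\tau'''+\tau'\,\cH g\|_{C^{3/4}}\le C(L_0),
\end{equation}
uniformly over offspring laws. For a fixed offspring law and period, $\tau'$ and $\tau'''+\tau'\cH g$ extend holomorphically to a complex neighborhood of $g$ in $\A$, with values in the periodic $C^{3/4}$ functions.
\end{proposition}

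\begin{proof}
Let $w=U(a)$ with $|a|\le L_0$. We first show that
\begin{equation}\label{DjC}
\|D^j\cC[w]\|\le C(L_0)\,\cC[w]\qquad(1\le j\le4),
\end{equation}
where $D^j$ is the $j$th derivative on $\cX$. By \eqref{mckean},
\[
D^jS_t[w](\eta_1,\dots,\eta_j)(x)=(-1)^{j-1}\,\E^x\sum\eta_1(X_1)\cdots\eta_j(X_j)\prod_{\text{other }X}(1-w(X)),
\]
where the sum is over ordered $j$-tuples of distinct particles. Suppose that all $|\eta_i|\le w$, and that one $\eta_i$ is supported in a set $I$. Mark each particle independently with probability $w(X)$. The modulus of the expression above is at most $j!$ times the probability that exactly $j$ particles are marked and one of them lies in $I$. So it is at most $j!\,S_t(w\one_I)(x)$. By the uniform convergence in Proposition~\ref{prop:analytic},
\[
|D^j\cC[w](\eta_1,\dots,\eta_j)|\le j!\,\cC[w\one_I].
\]

If $\|\eta\|_\cX\le1$, then $|\eta|\le Ce^{Cx_-}w$, because $w\ge\Phi(\cdot-a)$. Let $I_l=\{x_-\ge l\}$, and cut each argument into its pieces on $I_l\setminus I_{l+1}$. This gives
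\[
\|D^j\cC[w]\|\le C\sum_{l\ge0}e^{C_1l}\,\cC[w\one_{I_l}].
\]
Take $M=(C_1+1)/\lambda$ and $T=4(M+1)^2$. On $I_l$ we have
\[
w\le C\Phi(x-a)\le C\Phi\big((x-Ml)/\sqrt T\big)\le CS_TH_{Ml}.
\]
Lemma~\ref{lem:C} now gives $\cC[w\one_{I_l}]\le Ce^{-\lambda Ml}\cC[w]$. By \eqref{lambdabounds}, all constants depend only on $L_0$. This proves \eqref{DjC}.

With $\ell=-\log\cC$ we have $\tau(a)=\lambda v+\ell[U(a)]$. Therefore
\[
\tau'''+\tau'\cH g=D\ell\big(U'''+(\cH g)U'\big)+3D^2\ell(U',U'')+D^3\ell(U',U',U'),
\]
and \eqref{third} follows from Lemma~\ref{lem:short} and \eqref{DjC}. For complex $g$, the same identity gives locally uniform bounds, with Proposition~\ref{prop:analytic} and Cauchy's estimates in place of \eqref{DjC}. Holomorphy follows. Periodicity extends from real to complex $g$ by the identity theorem.
\end{proof}

\section{Proof of the Main Results}\label{sec:main}

By Lemma~\ref{lem:C}(d), $\nu$ is constant if and only if $\tau'\equiv\lambda$. We first prove part (i) of Theorem~\ref{thm:main}, in a slightly stronger form. The use of translations as an analytic parameter is a device of Angenent~\cite{An90}.

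\begin{proposition}\label{prop:regular}
If $g_0\in\A$ is positive and $\tau'$ is constant, then $g_0$ is real-analytic.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:third}, the map $\mathcal R(g)=\tau'''/\tau'+\cH g$ is holomorphic from a neighborhood of $g_0$ in $\A$ to $C^{3/4}$. By Lemma~\ref{lem:C}(b), the translates $g_b=g_0(\cdot+b)$ also have constant $\tau'$. So they satisfy $\cH g_b=\mathcal R(g_b)$ for small real $b$.

Let $\mathsf P$ be the projection on frequencies $|k|\le J$, and let $\mathsf P^\perp=1-\mathsf P$. By \eqref{bernstein} and \eqref{symbol}, the operator $\cH^{-1}\mathsf P^\perp:C^{3/4}\to\A$ has norm $O(J^{-1/8})$. For large $J$, the implicit function theorem therefore shows that all solutions of $\mathsf P^\perp g=\cH^{-1}\mathsf P^\perp\mathcal R(g)$ near $g_0$ have the form $g=\Xi(\mathsf Pg)$, with $\Xi$ holomorphic. Thus
\[
g_0(b)=g_b(0)=\Xi(\mathsf Pg_b)(0)
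\]
for small $b$. Since $\mathsf Pg_b$ is a trigonometric polynomial in $b$, the function $g_0$ is analytic near $0$. By translation, it is analytic everywhere.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Formula \eqref{formula} is Lemma~\ref{lem:C}(d). The $C^3$ regularity is in Proposition~\ref{prop:third}, and (i) is Proposition~\ref{prop:regular}. For (ii), let $g$ be non-constant and put $g_L=g(\cdot/L)$. Call $L$ \emph{exceptional} if $\tau'\equiv\lambda$ for $g_L$. By \eqref{lambdabounds}, $\lambda$ is bounded above and below uniformly in $L$.

\smallskip\emph{Small periods.}
If $L\le1$ is exceptional, then \eqref{third} gives $\|\cH g_L\|_{C^{3/4}}\le C$, with $C$ independent of $L$. But $\cH g_L=(\cH g)(\cdot/L)$, and $\cH g$ is not constant by \eqref{symbol}. So this norm is at least $cL^{-3/4}$, and exceptional periods are bounded away from $0$.

\smallskip\emph{Large periods.}
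Let $G=\max g$ and $\mu=\int_0^1\sqrt{2(2G-g)}>\sqrt{2G}$. The function $\phi(x)=\exp\int_0^x\sqrt{2(2G-g_L)}$ is $e^{\mu x}$ times a periodic function, and it satisfies $\cL\phi\le(2G+C/L)\phi$. Integrating against $\phi_{-\mu}$ over a period gives $\gamma(\mu)\le2G+C/L$. Hence we can fix $\bar c$ and $G'$ with
\[
\limsup_{L\to\infty}v\le2G/\mu<\bar c<\sqrt{2G'}<\sqrt{2G}.
\]

We use a subsolution of Aronson--Weinberger type~\cite{AW}. Let $\underline w(y)$ be a small multiple of $e^{\bar cy}\sin(y\sqrt{2G'-\bar c^2})$ between $0$ and its first maximum point $y_0$. Extend it by $0$ to the left, and by its maximal value $\eps_0$ to the right. On $(0,y_0)$ it satisfies $\bar c\,\underline w'=\frac12\underline w''+G'\underline w$.

We have $g_L\ge(G+G')/2$ on an interval of length $cL$. For large $L$, write this interval as $[a-\bar cT,a+y_0]$, so that $T\asymp L$. If $\eps_0$ is small, independently of $L$, then $\underline w(x-a+\bar ct)$ is a subsolution of \eqref{kpp} for $t\le T$. It starts below $H_a$, so $S_TH_a\ge\eps_0H_{a-\bar cT+y_0}$. For exceptional $L$, Lemma~\ref{lem:C} now gives
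\[
e^{\lambda vT}\ge\eps_0\,e^{\lambda(\bar cT-y_0)},
\]
which fails when $L$ is large.

\smallskip\emph{Conclusion.}
The exceptional values of $\beta=L^2$ lie in a compact subset of $(0,\infty)$. They are the common zeros, over $a\in[0,1]$, of the functions
\[
\beta\mapsto\tau_{\beta g}(a)-\tau_{\beta g}(0)-\lambda_{\beta g}\,a .
\]
These functions are real-analytic on $(0,\infty)$ by Proposition~\ref{prop:analytic}, and they do not all vanish identically. So there are finitely many exceptional values.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:main}}]
Suppose that $\nu$ is not constant. By \eqref{ltz}, along times with $m_t\equiv\theta\pmod1$, the distribution function of $M_t-m_t$ tends to
\[
F_\theta(y)=\E\exp\big(-\Theta\,\nu(\theta+y)e^{-\lambda y}\big).
\]
If $F_\theta=F_{\theta'}(\cdot+b)$, then $\nu(\theta+y)=e^{-\lambda b}\nu(\theta'+y+b)$ for all $y$. Averaging over a period gives $b=0$, so $\theta-\theta'$ is a period of $\nu$. As $\nu$ is continuous and non-constant, it has a smallest positive period $\theta_*$. No two of the laws $F_\theta$, $0\le\theta<\theta_*$, are translates of each other. If $M_t-c_t$ converged in law, they would all be translates of its limit.
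\end{proof}

\section{Exceptional environments}\label{sec:example}

We prove Theorem~\ref{thm:example} with a nonlinearity $\eps f+(1-\eps)f_n$, where $\eps$ is small and $n$ is very large. As $n\to\infty$, $\tau$ is determined by a large deviation problem for the slowly branching process with rate $\eps g$ and nonlinearity $f$. To first order in $\eps$, that problem is linear in $g$, with an explicit Fourier multiplier. We choose $f$ so that the multiplier vanishes at one frequency, and conclude by a fixed point argument.

\subsection{Slow branching}
Fix a period $L$, and take $L_0\ge L\vee2$. Let $f$ range over the convex hull of finitely many $f_n$, let $g$ be real with $\|g-1\|_\A\le\frac12$, and let $p\in[1,4]$. A superscript $\eps$ refers to the rate $\eps g$ and the nonlinearity $f$. Define
\[
Z_T(a)=\int u_a^\eps(T,x)\Psi_p^\eps(T,x)\,dx,\qquad Z_\infty=\lim_{T\to\infty}Z_T,\qquad\tau_p=-\log Z_\infty .
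\]
The limit exists by \eqref{moment}. Define also
\[
\fm_f(\kappa)=-\iint_{y>\zeta}f''(\Phi(\zeta))\,\varphi(\zeta)\varphi(y)\,e^{i\kappa\zeta(y-\zeta)}\,dy\,d\zeta,
\]
and let $\cM$ be the Fourier multiplier
\[
\cM(k)=\frac{2i\kappa^2}{\kappa+2i}\,\fm_f(\kappa),\qquad\kappa=k/p .
\]

\begin{lemma}\label{lem:slow}
As $\eps\to0$, uniformly in $f,g,p$ as above, $\tau_p'=p+O(\eps)$ and
\[
\big\|\tau_p'''/(\eps\tau_p')-\cM g\big\|_\A\to0 .
\]
Moreover, $\|(\cM+\cH)g\|_{C^{3/4}}\le C$, and $|\cM(k)+\varsigma|\le Ck^{-3/4}$ for positive frequencies $k$.
\end{lemma}

\begin{proof}
We have $\gamma^\eps(p)=p^2/2+O(\eps)$. With $q=p-ik$, first-order perturbation theory gives
\[
\psi^\eps(x,-p)=1+\eps\sum_{k\ne0}\frac{2\hat g(k)}{p^2-q^2}\,e^{ikx}+O(\eps^2).
\]
At $w=U^\eps(a)$, the function $S^\eps_tw$ and its derivatives up to order four, in unit directions of $\cX$, are bounded by $Ce^{C\eps t}P_t\varpi$. This follows from Duhamel's formula by induction on the order. Hence $h(S^\eps_tw)$ and its derivatives are bounded by $Ce^{C\eps t}(P_t\varpi)^2$. Using $P_t\varpi\le Ce^{0.6px+0.18p^2t}$ for $x<0$, and $P_t\varpi\le C$ for $x\ge0$, we get
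\begin{equation}\label{expdecay}
e^{C\eps t}\int(P_t\varpi)^2\,\Psi_p^\eps(t,x)\,dx\le Ce^{-ct}.
\end{equation}

Integrate \eqref{moment} over $[1,T]$. It follows that $Z_T(a)$ is a functional of $w=U^\eps(a)$ which differs from $\int we^{-px-p^2/2}dx$ by $O(\eps)$, together with four derivatives, uniformly in $T$. Apply Lemma~\ref{lem:short} to the rate $\eps g$, and use the chain rule as in Proposition~\ref{prop:third}. We obtain
\[
\|Z_T-e^{-pa}/p\|_{C^{2,3/4}}+\|Z_T'''+\eps Z_T'\,\cH g+p^2e^{-pa}\|_{C^{3/4}}\le C\eps .
\]
These bounds pass to $T=\infty$ by the Arzel\`a--Ascoli theorem. Thus $\tau_p'=p+O(\eps)$, and
\begin{equation}\label{slowbound}
\|\tau_p'''/(\eps\tau_p')+\cH g\|_{C^{3/4}}\le C .
\end{equation}

To identify the limit, integrate \eqref{moment} over $[0,\infty)$, and use $0\le u_a^\eps-P_tH_a\le(e^{2\eps t}-1)P_tH_a$. This gives
\[
Z_\infty(a)=e^{-pa}/p+\eps\sum_k\hat g(k)N(k)e^{-qa}+O(\eps^2),
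\]
where, for $k\ne0$,
\[
N(k)=\frac2{q(p^2-q^2)}-\int_0^\infty\!\!\int e^{-p^2t/2-qx}\,h\big(\Phi(x/\sqrt t)\big)\,dx\,dt .
\]
The function $h(\Phi(x/\sqrt t))$ has initial value $H_0$, and $\partial_t-\frac12\partial_x^2$ maps it to $\frac1{2t}f''(\Phi(\zeta))\varphi(\zeta)^2$, where $\zeta=x/\sqrt t$. Integrate by parts, and change variables to $\zeta$ and $y=\zeta+p\sqrt t$. The result is
\[
N(k)=\frac{2\,\fm_f(k/p)}{p\,(k^2+2ipk)} .
\]
So each Fourier coefficient of $\tau_p'''/(\eps\tau_p')$ converges uniformly to that of $\cM g$. By \eqref{slowbound} and \eqref{bernstein}, the convergence holds in $\A$, and $\|(\cM+\cH)g\|_{C^{3/4}}\le C$. Taking $g=1+\frac12\cos kx$ gives the last assertion.
\end{proof}

\subsection{A multiplier with a zero}

\begin{lemma}\label{lem:zero}
There are $\kappa_0>0$ and a family $f^\theta$ of convex combinations of finitely many $f_n$, real-affine in $\theta$ for $\theta\in\mathbb C$ near $0$, such that $\fm_{f^\theta}(\kappa_0)=\theta$ and $\fm_{f^0}(j\kappa_0)\ne0$ for all integers $j\ge2$.
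\end{lemma}

\begin{proof}
Since $-f_n''(u)=n(1-u)^{n-2}$, the function $\fm_{f_n}$ is the characteristic function of $\zeta_n(y_n-\zeta_n)$. Here $\zeta_n$ is the minimum of $n$ independent standard Gaussians, and $y_n$ is a standard Gaussian conditioned to exceed it. Thus $\zeta_n(y_n-\zeta_n)/\log n\to-2$ in probability.

Take $\kappa_0=\pi/(3\log N)$. As $N\to\infty$, the numbers $\fm_{f_n}(\kappa_0)$ for $n=N,N^2,N^3$ tend to the three cube roots of unity. Fix $N$ so large that they span a triangle containing $0$ in its interior. Then some convex combination $f^*$ satisfies $\fm_{f^*}(\kappa_0)=0$. By Lemma~\ref{lem:slow} and \eqref{symbol}, there is $J$ such that $\fm_{f^*}(j\kappa_0)\ne0$ for $j>J$.

We claim that for each $j\ge2$, some real linear combination $f$ of the $f_n$ satisfies $\fm_f(\kappa_0)=0\ne\fm_f(j\kappa_0)$. Otherwise there is a real-linear map $T:\mathbb C\to\mathbb C$ with $\fm_{f_n}(j\kappa_0)=T\fm_{f_n}(\kappa_0)$ for all $n$. Write
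\[
\fm_{f_n}(\kappa)=n\int(1-\Phi(\zeta))^{n-2}\varphi(\zeta)^2I(\kappa,\zeta)\,d\zeta,\qquad I(\kappa,\zeta)=\int_0^\infty e^{-r^2/2-(1-i\kappa)\zeta r}\,dr .
\]
A finite measure on $[0,1]$ is determined by its moments, so $I(j\kappa_0,\cdot)=TI(\kappa_0,\cdot)$. Differentiating at $\zeta=0$ gives $(1-ij\kappa_0)^l=T[(1-i\kappa_0)^l]$ for $l=0,1,2$. The first two identities say that $T1=1$ and $Ti=ji$. The real part of the third then gives $j^2=1$, a contradiction.

Let $\mathcal I$ be a finite set of indices that contains $N,N^2,N^3$ and the indices used in the claim for $2\le j\le J$. Consider the real span of $\{f_n:n\in\mathcal I\}$ and its subspace $\{\fm_f(\kappa_0)=0\}$. The combinations with strictly positive coefficients form an open subset of this subspace. It is nonempty, because $0$ is interior to the triangle. Each condition $\fm_f(j\kappa_0)=0$, $j\ge2$, defines a proper subspace of it. Choose $f^0$ in the open subset, outside these countably many subspaces, and normalize its coefficients to have sum one. Varying the coefficients of $f_N,f_{N^2},f_{N^3}$, with their sum fixed, produces $f^\theta$.
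\end{proof}

\subsection{Rare large families}
Keep the setting of Lemma~\ref{lem:slow}, and fix a small $\eps$. Let $u^n_a$, $\cC_n$ and $\tau^n$ refer to the rate $g$ and the nonlinearity $\eps f+(1-\eps)f_n$. The numbers $\lambda$ and $v$ depend only on $g$. From now on, $p$ is the larger root of $\gamma^\eps(p)=vp$. It is continuous in $g$, and $p=2v+O(\eps)$.

\begin{lemma}\label{lem:large}
As $n\to\infty$, $(\tau^n)'\to\frac\lambda p\tau_p'$ in $C^1$, uniformly in $f$ and in $g$ in a compact subset of $\A$.
\end{lemma}

\begin{proof}
By \eqref{third} and compactness, it suffices to show that
\begin{equation}\label{largegoal}
\limsup_{n\to\infty}\big(\tau^n(b)-\tau^n(a)\big)\le\tfrac\lambda p\big(\tau_p(b)-\tau_p(a)\big)\qquad(a,b\in[0,L]),
\end{equation}
when the $n$th model uses parameters that converge to $(f,g)$. Since $0\le f_n\le1/(n-1)$, we have $u_b^n(t,x)\to u_b^\eps(t,x)$ uniformly in $b,x$ and in bounded $t$. Below we fix a large $T$ and then let $n\to\infty$, so we may use the limiting values of $\lambda$ and $v$ throughout. Normalize $\cC_n$ so that $\cC_n[H_0]=1$.

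By Duhamel's formula,
\[
u_b^\eps(t)=e^{t\cL^\eps}H_b-\eps\int_0^te^{(t-r)\cL^\eps}\big[g\,h(u_b^\eps(r))\big]dr .
\]
Insert \eqref{llt}, and use \eqref{expdecay} for dominated convergence. We get, as $t\to\infty$,
\begin{equation}\label{ld}
u_b^\eps(t,x)\sim A(\mu)\,t^{-1/2}\phi^\eps_\mu(x)\,e^{\gamma^\eps(\mu)t-\tau_\mu(b)},\qquad A(\mu)>0 .
\end{equation}
This holds uniformly for $\mu$ near $p$, and for $b$ and $x+(\gamma^\eps)'(\mu)t$ in bounded sets.

Put $\bar c=(\gamma^\eps)'(p)>v$, and let $\sigma$ satisfy $pv\sigma>\tau_p(b)-\tau_p(a)$. By \eqref{ld} and continuity in $\mu$, there is $\delta>0$ such that, for large $T$ and then large $n$,
\[
u_a^n(T,x)\le u_b^n(T+\sigma,x)\qquad\text{on the window }|x+\bar cT|\le\delta T .
\]
We show that the part of $u_a^n(T)$ outside the window has $\cC_n$-value $o(e^{\lambda vT})$. We use Lemma~\ref{lem:C} in three regions.

On $(0,\infty)$, this part is at most $H_0$. On $(-\infty,-KT]$, with $K$ a large constant, it is at most
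\[
e^{2T}\Phi\Big(\frac{x-a}{\sqrt T}\Big)\le\Phi\Big(\frac{x-4vT}{\sqrt{4T}}\Big)\le u^n_{4vT}(4T,x).
\]
These two regions contribute $O(1)$.

On $[-KT,0]$, use $u_a^\eps(T,x)\le Ce^{\mu x+\gamma^\eps(\mu)T}$, with $\mu$ slightly larger than $p$ to the left of the window and slightly smaller to its right. This gives $\delta_1>0$ such that, on each unit interval $[x,x+1]$ and outside the window,
\[
u_a^n(T)\le1\wedge e^{-py},\qquad y:=-x-vT+\delta_1T .
\]
If $y$ is at most a large constant, we compare with $H_{x-1}$, and the interval contributes at most $Ce^{-\lambda x}\le Ce^{-\lambda(x+y)}$. Otherwise let $t=y/(\bar c-v)$. By \eqref{ld} and periodicity, $e^{-py}\le C\sqrt T\,u^n_{x+\bar ct}(t)$ on $[x,x+1]$. So the interval contributes at most
\[
C\sqrt T\,e^{\lambda vt-\lambda(x+\bar ct)}=C\sqrt T\,e^{-\lambda(x+y)} .
\]
The sum over all the intervals is $O(T^{3/2}e^{\lambda(v-\delta_1)T})$, as required.

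Consequently, $\cC_n[H_a]\le e^{\lambda v\sigma}\cC_n[H_b]+o(1)$ as $n\to\infty$ and then $T\to\infty$. Optimizing over $\sigma$ gives \eqref{largegoal}.
\end{proof}

\subsection{The fixed point argument}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:example}}]
Take $\kappa_0$ and $f^\theta$ from Lemma~\ref{lem:zero}. Put $p_0=2\sqrt2$, $k_0=p_0\kappa_0$ and $L=2\pi/k_0$. By Lemmas~\ref{lem:slow} and~\ref{lem:zero}, there is $\theta_0>0$ such that $|\cM(jk_0)|\ge c$ for all $j\ge2$, whenever $f=f^\theta$ with $|\theta|\le\theta_0$ and $p$ is close to $p_0$. At $p=p_0$ we have $\cM(k_0)=A_0\theta$, where $A_0=2i\kappa_0^2/(\kappa_0+2i)$.

We look for $g=1+\rho\cos k_0x+\eta$. Let $\mathcal B$ be the set of pairs $(\theta,\eta)$ such that $|\theta|\le\theta_0$, and $\eta$ is real, has only frequencies $jk_0$ with $|j|\ge2$, and satisfies $\|\eta\|_\A\le\rho$ and $\|\eta\|_*\le K$. This is a compact convex subset of $\mathbb C\times\A$. On it, $p=p_0+O(\rho+\eps)$ by \eqref{lambdabounds}. The parameters will be chosen in the order $\rho,\eps,K,n$.

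Let $\cH$ and $\cH_n$ be the operators associated with $f^\theta$ and $f_n$. Then $\|\cH_n\|_{\A\to\A}\to0$, since $f_n\circ\Phi\to0$ with uniformly bounded Schwartz seminorms. Define
\[
\cM_n=\cM-\frac{1-\eps}\eps\,\cH_n,\qquad e=\frac{(\tau^n)'''}{\eps(\tau^n)'}-\cM_ng .
\]
For large $n$ we have $(\tau^n)'\ge\lambda/2$ on $\mathcal B$, by Lemma~\ref{lem:large}. We can rewrite $e$ as
\[
e=\frac1\eps\Big(\frac{(\tau^n)'''}{(\tau^n)'}+\big(\eps\cH+(1-\eps)\cH_n\big)g\Big)-(\cM+\cH)g .
\]
So \eqref{third} and Lemma~\ref{lem:slow} give $\|e\|_{C^{3/4}}\le C/\eps$, with $C$ independent of $K$ and $n$. By Lemma~\ref{lem:large}, the Fourier coefficients of $e$ converge to those of $\tau_p'''/(\eps\tau_p')-\cM g$ as $n\to\infty$. By \eqref{bernstein}, the convergence holds in $\A$, uniformly on $\mathcal B$. By Lemma~\ref{lem:slow}, we can therefore arrange that $\|e\|_\A\le\rho^2$ on $\mathcal B$, taking first $\eps\le\rho$ small, independently of $K$, and then $n$ large.

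Let $\mathsf P^\perp$ remove the frequencies $0$ and $\pm k_0$. Consider the map
\[
(\theta,\eta)\mapsto\Big(\theta-A_0^{-1}\big(\cM_n(k_0)+2\hat e(k_0)/\rho\big),\ -\cM_n^{-1}\mathsf P^\perp e\Big).
\]
Its first component has modulus at most $\theta_0$ if $\rho$ is small and $n$ is large. Its second component has $\A$-norm at most $C\rho^2\le\rho$, and $\|\cdot\|_*$-norm at most $C/\eps$. We take the latter number as $K$. So the map sends $\mathcal B$ to itself. It is continuous by Proposition~\ref{prop:analytic} and \eqref{third}, and Schauder's theorem provides a fixed point.

At the fixed point, all nonzero Fourier modes of $\cM_ng+e$ vanish. Thus $(\tau^n)'''$ is a constant multiple of $(\tau^n)'$. Since $(\tau^n)'$ is positive and periodic, the multiple is zero and $(\tau^n)'$ is constant. The function $g$ is positive, and it is not constant because $\hat g(k_0)=\rho/2$. It is real-analytic by Proposition~\ref{prop:regular}. So \eqref{ltz} applies, and $\nu$ is constant by Lemma~\ref{lem:C}(d). Rescaling to period $1$ completes the proof.
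\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:potential}}\label{app}

Let $\cL_\mu=e^{-\mu x}\cL e^{\mu x}$, acting on periodic functions. The kernel of $e^{t\cL_\mu}$ on the circle is $k_t^\mu(x,x')=\sum_{n\in\mathbb Z}e^{-\mu(x-x'-n)}\Gamma_t(x,x'+n)$. Therefore
\[
\Gamma_t(x,x')=\frac1{2\pi}\int_{-\pi}^\pi e^{(\mu+i\theta)(x-x')}k_t^{\mu+i\theta}(x,x')\,d\theta .
\]
For $g=g_0$ and real $\mu$, the eigenvalue $\gamma(\mu)$ is simple, with projection kernel $\Pi_\mu$, and the rest of the spectrum has smaller real part. For $0<|\theta|\le\pi$ we have $|k_t^{\mu+i\theta}|<k_t^\mu$, so the spectrum of $\cL_{\mu+i\theta}$ lies in $\{\operatorname{Re}<\gamma(\mu)\}$.

Fix a small $\theta_1$. Then $e^{t(\cL_{\mu+i\theta}-\gamma(\mu))}$, with its principal part removed when $|\theta|\le\theta_1$, has norm less than $\frac12$ at some fixed large time, uniformly in $\theta$. This persists under small complex perturbations of $g$, of $\mu$ and of that time. Iterating, we get for $|t|\ge c$ and $|\arg t|$ small
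\begin{equation}\label{bloch}
\Gamma_t(x,x')=e^{\mu(x-x')+\gamma(\mu)t}\Big(\frac1{2\pi}\int_{-\theta_1}^{\theta_1}e^{-i\theta\xi+t\omega(\theta)}\,\Pi_{\mu+i\theta}(x,x')\,d\theta+O(e^{-c|t|})\Big).
\end{equation}
Here $\xi=x'-x-\gamma'(\mu)t$, and
\[
\omega(\theta)=\gamma(\mu+i\theta)-\gamma(\mu)-i\theta\gamma'(\mu)=-\tfrac12\gamma''(\mu)\theta^2+O(\theta^3),
\]
so that $\operatorname{Re}(t\omega(\theta))\le-c|t|\theta^2$. For real parameters, rescaling $\theta$ by $\sqrt t$ gives \eqref{llt}; for small $t$ the upper bound there is the Gaussian bound on $\Gamma_t$.

Now take $\mu=\lambda$, and expand
\[
e^{-i\theta\xi}=1-i\theta\xi-\tfrac12\theta^2\xi^2+O\big(|\theta\xi|^3e^{|\operatorname{Im}\xi|}\big).
\]
Apply Laplace's method to the first three terms. The bracket in \eqref{bloch} becomes
\[
\frac{\Pi_\lambda(x,x')}{\sqrt{2\pi\gamma''(\lambda)t}}\Big(1-\frac{\xi^2}{2\gamma''(\lambda)t}+\frac{\xi\,(d_1(x)+d_2(x'))}t\Big)+O\Big(\frac1{|t|^{3/2}}+\frac{(1+|\xi|)^3e^{|\operatorname{Im}\xi|}}{|t|^2}\Big).
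\]
The functions $d_1,d_2$ are periodic and holomorphic in $g$. The coefficient of $\xi$ has this form because $\partial_\mu\log\Pi_\mu$ is a function of $x$ plus a function of $x'$.

Let $1\le r\le s-1$, and let $z,z'$ be the heights of $(s,x)$ and $(r,x')$. Put $l=\log(s/r)$, so that $l\le\log(1+s-r)$. For $t=t(s)-t(r)$ we have
\[
vt=s-r+\frac{3l}{2\lambda},\qquad\xi=z-z'-\frac{3l}{2\lambda},\qquad e^{\lambda(x-x')+\lambda vt}=(s/r)^{3/2}e^{-\lambda(z-z')} .
\]
If $g$ is close enough to $g_0$, then $|\operatorname{Im}\xi|\le l/4$. Substituting, we find
\begin{multline*}
\frac{\Gamma_t(x,x')}{A\,\psi(x,\lambda)\psi(x',-\lambda)(s/r)^{3/2}e^{-\lambda(z-z')}}=\frac1{\sqrt{s-r}}\\
+\frac{c_3l^2+l\big(c_0(z-z')+c_1(x)+c_2(x')\big)+O\big((1+|z|+|z'|)^3\big)}{(s-r)^{3/2}},
\end{multline*}
with $A\ne0$ and $c_0=3v/(2\lambda\gamma''(\lambda))\ne0$.

The range $r>s-1$ contributes $O(e^{-3\lambda_0z/2}\|Q\|_\cY)$ to $\cK_gQ$, which is within the error in \eqref{potential}. For the remaining range, we integrate the last display against $s^{3/2}\widehat Q(r,x')$, where
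\[
|\widehat Q(r,x')|\le Cr^{-3/2}e^{-c|z'|}\|Q\|_\cY .
\]
The term $(s-r)^{-1/2}$ gives the first term of \eqref{potential}. The error term contributes $O((1+z)^3\|Q\|_\cY)$, because $s^{3/2}\int_1^{s-1}(s-r)^{-3/2}r^{-3/2}dr\le C$. The same is true of the terms containing $l$ in the range $r>s/2$, where $l$ is bounded.

For $r\le s/2$, we replace $s^{3/2}(s-r)^{-3/2}=1+O(r/s)$ by $1$ in those terms, and then extend the integral to all $r\ge1$. Both steps cost $O((1+z)\|Q\|_\cY)$. Finally, write $l=\log s-\log r$. The terms without $\log s$ are $O((1+z)\|Q\|_\cY)$, and the others are the second and third terms of \eqref{potential}. \qed

\end{document}
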